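\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\textrm{tr}}
\begin{document}

\title{Optimal localization bounds for negative energy and entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all the energy densities that a conformal field theory in $d\ge 4$ space-time dimensions can have at a given time. A profile with total energy $E$ and moment of inertia $M$ comes from a state other than the vacuum if and only if $E>0$ and $M>0$. The supremum of the entropy of such states is the thermal entropy on the unit sphere at energy $\sqrt{EM}$. This gives the optimal form of the localization bound of Blanco and Casini, and shows that stronger localization requires a time average. For $d\ge3$ we obtain such an inequality, with a weight that decays in all space-time directions, and prove that its rate of decay cannot be improved.
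\end{abstract}

\maketitle

{\sl Introduction.---} The energy density of a quantum field cannot be a positive operator, although its integral is \cite{egj}. Limits on its negative values matter for the second law of thermodynamics \cite{ford} and for semiclassical gravity, and are the subject of quantum energy inequalities \cite{reviews}. These exclude some distributions of energy, while explicit states realize others. Closing the gap between the two classes is an old problem, even for free fields \cite{bfr}.

For a conformal field theory (CFT), Blanco and Casini found a constraint valid in any dimension \cite{bc}. Write $\ve(\vec x)=\langle T^{00}(0,\vec x)\rangle$ and
\begin{equation}
E=\int d^{d-1}x\,\ve\,,\qquad M=\int d^{d-1}x\,|\vec x-\vec x_0|^2\,\ve\,,\label{EM}
\end{equation}
where $\vec x_0=E^{-1}\int d^{d-1}x\,\vec x\,\ve$. They showed that $M\ge0$, which limits the distance between the centers of positive and negative energy. Using monotonicity of relative entropy, they also bounded $M$ from below by a term linear in a ``free'' entropy $S_f$ of the state. Further linear energy-entropy inequalities were obtained in \cite{bclr}, and Bekenstein bounds for localized states in \cite{longo}.

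In two dimensions much more is known. There is a sharp inequality for every smooth positive weight \cite{fh}, an entropic improvement of it \cite{bclr}, and an exact range for the modular energy of an interval at given total energy \cite{bw}. In four dimensions, by contrast, local spatial averages are unbounded below for the minimally coupled free scalar \cite{fhr}. That example is not conformal. Braunstein and Wang recently stated the expectation, without proof, that adding a multiple of the total energy does not restore a bound \cite{bw}. For space-time averages, a local bound on $T^{00}$ was proposed in \cite{flp}, but state independent local bounds fail for the conformally coupled scalar \cite{fo}. The recent inequalities of \cite{fr} cover interacting theories, but concern the null energy integrated uniformly over the transverse directions.

Here we solve the fixed time problem for every CFT with $d\ge4$. We show that each profile with $E>0$ and $M>0$ occurs, and we find exactly how much entropy it can carry. We then turn to space-time averages, where the averaged null energy condition (ANEC) \cite{flpw,hkt} gives a localization bound that no fixed time inequality can provide.

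{\sl Energy profiles.---} We consider a unitary CFT with a unique vacuum and a conserved traceless stress tensor, with two-point coefficient $C_T>0$. We assume that the sum over the dimensions of all local operators, $Z(\beta)=\sum e^{-\beta\Delta}$, is finite for $\beta>0$. The Hamiltonian is $H$, and $C$ denotes constants that may change from line to line.

We call a vector {\sl regular} if it is a finite combination of the vacuum and of vectors $e^{-\tau H}{\cal O}(t,\vec x)|0\rangle$ with $\tau>0$, possibly integrated over compact sets of $(\tau,t,\vec x)$. Matrix elements of $T^{\mu\nu}$ between regular vectors are conformal two- and three-point functions. They have no singularity when $T^{\mu\nu}$ is at a real point, including conformal infinity. Hence they are bounded on the image of Minkowski space in the cylinder. Transforming back gives, with $r=|\vec x|$,
\begin{equation}
|\langle\phi|T^{00}(t,\vec x)|\phi'\rangle|\le \frac{C}{(1+|t|+r)^{d-2}\,(1+||t|-r|)^{d+2}}\,.\label{decay}
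\end{equation}
In the same way, the null component along a light ray falls as $|\lambda|^{-d-2}$ in the affine parameter.

Profiles will belong to the Banach space ${\cal X}$ of real functions with finite norm
\begin{equation}
\|\ve\|=\int d^{d-1}x\,(1+r^2)\,|\ve(\vec x)|\,.
\end{equation}
The subspace ${\cal X}_0$ consists of the profiles whose integrals against $1$, $\vec x$ and $r^2$ vanish.

For infinite mixtures, the expectation value at a sharp time needs a definition. We assume that $e^{-\eta H}T^{00}e^{-\eta H}$ is a bounded operator for $\eta>0$, as follows from the customary polynomial energy bounds \cite{frhe}. We say that a density matrix $\rho$ has energy density $\ve$ if
\begin{equation}
\ve^\eta_\rho(\vec x)=\tr\left(\rho\, e^{-\eta H}T^{00}(0,\vec x)e^{-\eta H}\right)\label{reg}
\end{equation}
tends to $\ve$ in ${\cal X}$ as $\eta\to0$, and the integrals of $\ve$ against $1$, $\vec x$, $r^2$ equal the expectation values of the corresponding conformal charges. For finite mixtures of regular vectors both conditions are automatic, and
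\begin{equation}
N(\rho)=\sup_{0\le\eta\le1}\|\ve_\rho^\eta\|
\end{equation}
is finite by (\ref{decay}). The boundedness assumption is used only to pass from arbitrarily accurate profiles to exact ones.

{\sl An entropy bound from the conformal Hamiltonian.---} For $a>0$ and any point $\vec y$, consider the generator
\begin{equation}
H_{a,\vec y}=\frac12\int d^{d-1}x\left(a+\frac{|\vec x-\vec y|^2}{a}\right)T^{00}(0,\vec x)\,.\label{hc}
\end{equation}
Translations and dilatations relate all these operators to $H_{1,\vec 0}$, which is the conformal Hamiltonian \cite{lm}. Their eigenvalues are the dimensions $\Delta$, and their eigenvectors are the regular vectors $e^{-aH}{\cal O}(0,\vec y)|0\rangle$, for suitable combinations ${\cal O}$ of primaries and descendants.

If $\rho$ is not the vacuum, $\langle H_{a,\vec y}\rangle\ge\Delta_1(1-\langle0|\rho|0\rangle)>0$ for all $a$ and $\vec y$, where $\Delta_1$ is the lowest nonzero dimension. Taking $a\to\infty$ and $a\to0$ gives $E>0$ and $M>0$. The minimum of $\langle H_{a,\vec y}\rangle$ is at $\vec y=\vec x_0$ and $a=\sqrt{M/E}$, and its value is
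\begin{equation}
u=\sqrt{EM}\,.
\end{equation}
Positivity of the relative entropy with respect to $e^{-\beta H_{a,\vec x_0}}/Z(\beta)$ then bounds the von Neumann entropy,
\begin{equation}
S(\rho)\le s(u)\equiv\min_{\beta>0}\left(\beta u+\log Z(\beta)\right)\,.\label{upper}
\end{equation}
The increasing function $s(u)$ is the canonical entropy on the unit sphere at energy $u$ above the ground state, which is familiar from studies of entropy bounds \cite{verlinde}.

We will also need the moments of an eigenvector of $H_{a,\vec y}$. The commutators of $H_{a,\vec y}$ with the momentum and with the dilatation about $\vec y$ have zero expectation value in it. They are proportional to the integrals of $T^{00}$ against $\vec x-\vec y$ and $a^2-|\vec x-\vec y|^2$. Therefore an eigenvector with eigenvalue $\Delta>0$ has
\begin{equation}
E=\Delta/a\,,\qquad \vec x_0=\vec y\,,\qquad M=a\Delta\,.\label{eigen}
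\end{equation}

So far we have used only symmetry, and only three moments of the profile. We now show that for $d\ge4$ the remaining shape of the profile imposes no condition at all.

{\sl Moving energy at no cost.---} The key fact is the following.

{\sl Let $d\ge4$ and $g\in{\cal X}_0$. There are regular unit vectors $\psi$ with $\|\ve_\psi-g\|$ arbitrarily small and $N(\psi)\le C_d\|g\|+1$, where $C_d$ depends only on $d$.}

In particular, the total energy of these states tends to zero. We produce $g$ by interference with the vacuum, as in \cite{egj}, and spread the excitation logarithmically over scales, as in the free field example of \cite{fhr}.

First, it is enough to treat profiles
\begin{equation}
g=\partial_i\partial_jF_{ij}\,,\label{gF}
\end{equation}
with $F_{ij}(\vec x)$ real, symmetric, traceless, smooth and compactly supported. These lie in ${\cal X}_0$, and they are dense in it. Indeed, a continuous functional on ${\cal X}$ is a function $f$ with $|f|\le C(1+r^2)$. If it annihilates all the profiles (\ref{gF}), then $\partial_i\partial_jf=\delta_{ij}h$ for some distribution $h$. Choosing $j\ne k$, with no sum, $\partial_kh=\partial_j(\partial_j\partial_kf)=0$. Hence $f$ is a combination of $1$, $\vec x$ and $r^2$, and it annihilates ${\cal X}_0$. Density follows from the Hahn-Banach theorem.

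Let $T(F)=\int d^{d-1}y\,F_{ij}(\vec y)\,T^{ij}(0,\vec y)$. The Euclidean two-point function is \cite{op}
\begin{equation}
\langle T_{\mu\nu}(x)T_{\alpha\beta}(0)\rangle=\frac{C_T}{|x|^{2d}}\left(I_{\mu(\alpha}I_{\beta)\nu}-\frac{\delta_{\mu\nu}\delta_{\alpha\beta}}{d}\right),\label{two}
\end{equation}
with $I_{\mu\nu}=\delta_{\mu\nu}-2x_\mu x_\nu/x^2$. Using $T^{00}=-T_{\tau\tau}$ and the tracelessness of $F$, we get, for $\vec z=\vec x-\vec y$,
\begin{eqnarray}
&&\langle0|T^{00}(0,\vec x)e^{-\tau H}T^{ij}(0,\vec y)|0\rangle F_{ij}
=-\frac{4C_T\,\tau^2z_iz_jF_{ij}}{(\tau^2+z^2)^{d+2}}\nonumber\\
&&\hspace{1cm}=-\frac{C_T\,\tau^2}{d(d+1)}\,F_{ij}\,\partial_i\partial_j\frac{1}{(\tau^2+z^2)^{d}}\,.
\end{eqnarray}
Two integrations by parts give
\begin{equation}
\langle0|T^{00}(0,\vec x)e^{-\tau H}T(F)|0\rangle=-\kappa\,\tau^{1-d}\,(P_\tau*g)(\vec x)\,.\label{inter}
\end{equation}
Here $P_\tau(\vec z)=c_d^{-1}\tau^{d+1}(\tau^2+z^2)^{-d}$ is normalized to unit integral by the constant $c_d$, and $\kappa=C_Tc_d/(d(d+1))$. The kernel $P_\tau$ is an approximate identity with finite second moment. Thus $P_\tau*g\to g$ in ${\cal X}$ as $\tau\to0$, and $\|P_\tau*g\|\le C_d\|g\|$ for $\tau\le2$.

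For $0<\delta\le1$ and $\Lambda>0$, take the probability measure $d\mu=d\tau/(\Lambda\tau)$ on $[\delta e^{-\Lambda},\delta]$, and define
\begin{equation}
|\chi\rangle=-\frac1{2\kappa}\int d\mu(\tau)\,\tau^{d-1}e^{-\tau H}T(F)|0\rangle\,.
\end{equation}
This vector is orthogonal to the vacuum. Let $\psi$ be $|0\rangle+|\chi\rangle$, normalized. By (\ref{inter}),
\begin{equation}
\ve_\psi=\frac{\int d\mu(\tau)\,P_\tau*g+\langle\chi|T^{00}|\chi\rangle}{1+\langle\chi|\chi\rangle}\,.\label{epsi}
\end{equation}

It remains to bound the terms quadratic in $\chi$. Conformal invariance \cite{op} implies that each component of the Euclidean three-point function obeys
\begin{equation}
|\langle T(x_1)T(x_2)T(x_3)\rangle|\le\frac{C}{|x_{12}|^d\,|x_{13}|^d\,|x_{23}|^d}\,.\label{three}
\end{equation}
In $\langle\chi|T^{00}(0,\vec x)|\chi\rangle$ the three points are $(\tau,\vec y)$, $(0,\vec x)$ and $(-\tau',\vec y\,')$. The outer two are at least a distance $\tau+\tau'$ apart. Once this is used, the integrals over $\vec y$ and $\vec y\,'$ factorize, and for $\tau\le1$
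\begin{equation}
\int d^{d-1}y\,\frac{|F(\vec y)|}{(\tau^2+|\vec x-\vec y|^2)^{d/2}}\le\frac{C_F}{\tau\,(1+r)^d}\,.
\end{equation}
With constants $C_F$ independent of $\delta$ and $\Lambda$, we find
\begin{eqnarray}
&&|\langle\chi|T^{00}(0,\vec x)|\chi\rangle|\le C_F\,Q\,(1+r)^{-2d}\,,\label{diag}\\
&&Q=\int d\mu(\tau)\,d\mu(\tau')\,\frac{(\tau\tau')^{d-2}}{(\tau+\tau')^d}\,.\nonumber
\end{eqnarray}
Integrating (\ref{two}) over space bounds $\langle\chi|\chi\rangle$ by the same double integral with an extra factor $\tau\tau'/(\tau+\tau')\le1$. So $\langle\chi|\chi\rangle\le C_FQ$ as well.

The dimension enters at this point. The integrand of $Q$ is its value for $d=4$ times $(\tau\tau'/(\tau+\tau'))^{d-4}$. For $d\ge4$ this factor is at most one, and
\begin{equation}
Q\le\int d\mu(\tau)\int_0^\infty\frac{d\tau'}{\Lambda\tau'}\,\frac{(\tau\tau')^2}{(\tau+\tau')^4}=\frac1{6\Lambda}\,.\label{Q}
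\end{equation}
The function $(1+r)^{-2d}$ belongs to ${\cal X}$. Hence (\ref{epsi}) tends to $g$ in ${\cal X}$ when $\delta\to0$ and $\Lambda\to\infty$.

Finally, the regulator in (\ref{reg}) shifts $\tau$ and $\tau'$ by $\eta$ inside the correlators. This only decreases the right hand side of (\ref{three}), so (\ref{diag}) still holds. The linear term becomes $\int d\mu\,(\tau/(\tau+\eta))^{d-1}P_{\tau+\eta}*g$, whose norm is at most $C_d\|g\|$. This proves the bound on $N(\psi)$.

{\sl The exact localization bound.---} Let $\ve\in{\cal X}$ have $E>0$ and $M>0$. Choose $\gamma>0$ so small that $E$ and $M$ stay bounded away from zero on the closed ball ${\cal B}$ of radius $2\gamma$ around $\ve$. The parameters $a$, $\vec x_0$ and $u$ of the profiles in ${\cal B}$ then lie in compact sets. Fix an operator dimension $\Delta$ larger than $2u$ throughout ${\cal B}$.

For $e\in{\cal B}$, translate and dilate a fixed eigenvector of dimension $\Delta$ into an eigenvector $\phi$ of $H_{a,\vec x_0}$, with the parameters of $e$. Put $q=u/\Delta\le1/2$. By (\ref{eigen}), the profile $g=(e-q\,\ve_\phi)/(1-q)$ lies in ${\cal X}_0$. With the vectors $\psi$ constructed above for this $g$, the mixtures
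\begin{equation}
q\,|\phi\rangle\langle\phi|+(1-q)\,|\psi\rangle\langle\psi|\label{mix}
\end{equation}
reproduce $e$ to any accuracy. Their $N$ is bounded by one constant for all $e\in{\cal B}$.

The error can be removed by an iteration like that of the open mapping theorem. Start with $e_0=\ve$. If $\|e_j-\ve\|\le\gamma$, then $2e_j-\ve\in{\cal B}$. Choose a state $\rho_j$ of the form (\ref{mix}) whose profile $\ve_j$ is within $\gamma$ of $2e_j-\ve$, and set $e_{j+1}=2e_j-\ve_j$. Then $\|e_{j+1}-\ve\|\le\gamma$, and the process continues. Since $e_j=(\ve_j+e_{j+1})/2$ and the $e_j$ are bounded,
\begin{equation}
\ve=\sum_{j\ge0}2^{-j-1}\ve_j\,.
\end{equation}
Take $\rho=\sum_j2^{-j-1}\rho_j$. The series for $\ve^\eta_\rho$ converges in ${\cal X}$ uniformly in $\eta$, because $N(\rho_j)$ is bounded. Hence $\ve_\rho^\eta\to\ve$. The expectation values of the positive operators (\ref{hc}) can also be summed term by term, so the charges agree with the moments of $\ve$. The state $\rho$ therefore has exactly the energy density $\ve$.

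Next we add entropy without changing the profile. Take the Gibbs state of $H_{a,\vec x_0}$ with mean value $u$, using the parameters of $\ve$. Let $\sigma_n$ be its normalized truncation to the $n$ lowest eigenvectors. It has mean value $u_n\le u$, and $S(\sigma_n)\to s(u)$. For $0<p<1$ define
\begin{equation}
\ve'=\frac{\ve-(1-p)\,\ve_{\sigma_n}}{p}\,,\qquad u'=\frac{u-(1-p)u_n}{p}>0\,.
\end{equation}
By (\ref{eigen}), $\ve'$ has center $\vec x_0$, energy $u'/a>0$ and moment of inertia $au'>0$. It is then the energy density of some state $\rho'$. The state $(1-p)\sigma_n+p\rho'$ has energy density $\ve$, and by concavity its entropy is at least $(1-p)S(\sigma_n)$. Letting $p\to0$ and $n\to\infty$, and recalling (\ref{upper}), we arrive at the main result.

{\sl In $d\ge4$, a function $\ve\in{\cal X}$ is the energy density of a state other than the vacuum if and only if $E>0$ and $M>0$. For every such function,}
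\begin{equation}
\sup_{\rho\,:\ \ve_\rho=\ve}S(\rho)=s\big(\sqrt{EM}\big)\,.\label{main}
\end{equation}

To compare with \cite{bc}, let $E_\pm$, $\vec x_\pm$ and $r_\pm$ be the magnitudes, centers and root mean square radii of the positive and negative parts of $\ve$. Writing $M$ in these variables,
\begin{equation}
E_+r_+^2-E_-r_-^2-\frac{E_+E_-}{E}|\vec x_+-\vec x_-|^2\ge\frac{\left(s^{-1}(S)\right)^2}{E}\,.\label{loc}
\end{equation}
By (\ref{main}), no bound on $S$ in terms of the profile can be stronger, even for a single profile.

The free entropy of two regions $B\subseteq A$ is $S_f=(I(A,\aleph)-I(B,\aleph))/2$, where $I$ is the mutual information and $\aleph$ purifies the state \cite{bc}. Since $I(A,\aleph)\le2S(\aleph)$, we have $S_f\le S$, and (\ref{loc}) holds with $S_f$ in place of $S$. If $\ve$ is multiplied by a large number $K$, with the regions fixed, the bounds of \cite{bc,bclr} allow $S_f$ to grow like $K$. Eq.~(\ref{loc}) allows only $o(K)$, since $\beta$ in (\ref{upper}) can be arbitrarily small. With the usual high temperature behavior $\log Z\propto\beta^{1-d}$, it allows $K^{(d-1)/d}$. The linear bounds have the advantage of not depending on the spectrum, and they can be the stronger ones when $A-B$ is thin.

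Our construction also classifies the spatial energy inequalities. Suppose a weight $f$, with $|f|\le C(1+r^2)$, is not almost everywhere a combination of $1$, $\vec x$ and $r^2$. Then $\int fg\ne0$ for some $g\in{\cal X}_0$, which can be rescaled at will. Hence {\sl $\int f\ve$ is unbounded above and below, even on pure regular states with energy less than any given $E_0>0$}. This proves the expectation of \cite{bw} for every CFT with $d\ge4$. It applies in particular to the modular Hamiltonian $H_A$ of a ball of radius $R$, whose weight is $\pi(R^2-r^2)/R$ inside the ball and zero outside \cite{chm}. The right hand side of the Bekenstein bound $\Delta S_A\le\Delta\langle H_A\rangle$ \cite{casini} is thus not controlled by any function of $RE$.

{\sl Lower dimensions.---} Inequality (\ref{loc}) holds in any dimension, but its converse needs $d\ge4$. In $d=2$ the converse fails by \cite{fh}. In $d=3$ it fails for the free massless Dirac field, as we now show.

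For a real test function $f$, the operator $\int fT^{00}$ is the second quantization of $(fh+hf)/2$, with $h=\vec\sigma\cdot\vec p$. Multiplication by $f$ is bounded on the homogeneous Sobolev space $\dot H^{1/2}(\mathbb{R}^2)$. So the part that conserves particle number has expectation value at most $C_fE$ in modulus. The pair creation part has kernel
\begin{equation}
J(\vec p,\vec p\,')=\tfrac12\,\hat f(\vec q)\,(p-p')\,v_+^\dagger(\vec p)\,v_-(\vec p\,')\,,
\end{equation}
where $\vec q=\vec p-\vec p\,'$ and $v_\pm$ are the unit eigenspinors of $h$. If $\theta$ is the angle between the momenta, $|v_+^\dagger v_-|=\sin(\theta/2)\le q/(p+p')$. Also $|p-p'|\le q$ and $p+p'\ge\max(p,q)$. These give
\begin{equation}
\int d^2p\,d^2p'\,\frac{|J|^2}{p}\le C\int d^2q\,q^3\,|\hat f(\vec q)|^2<\infty\,.
\end{equation}
A smeared fermion operator is bounded by the $L^2$ norm of its test function. In a state $\psi$ the pair term is therefore at most $C\int d^2p\,\|b(\vec p)\psi\|\,\|J(\vec p,\cdot)\|_2$, where $b$ annihilates particles. By the Cauchy-Schwarz inequality this is at most $C_f\sqrt E$. Thus $|\int f\ve|\le C_f(E+\sqrt E)$, and one cannot add arbitrary elements of ${\cal X}_0$ to a profile. We have not determined the set of allowed profiles in $d=3$.

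{\sl Localization in space-time.---} In $d\ge4$, at one instant, any amount of negative energy can sit inside an arbitrarily distant shell of positive energy, with zero energy density in between. This has $M>0$ as soon as $E>0$. To restrict such configurations we must follow them in time. From now on $d\ge3$, the states are finite mixtures of regular vectors, and $\ve(t,\vec x)=\langle T^{00}(t,\vec x)\rangle$.

We use the ANEC, which states that $\int d\lambda\,\langle T_{kk}(y+\lambda k)\rangle\ge0$ on every complete null line, where $T_{kk}=T_{\mu\nu}k^\mu k^\nu$ \cite{flpw,hkt}. It involves pressures and energy fluxes, but in a CFT an average over directions eliminates them. Consider the conformal Killing vector
\begin{equation}
\zeta=\left(R^2-(t-R)^2-r^2\right)\partial_t-2(t-R)\,x^i\partial_i\,.
\end{equation}
It equals $(R^2-r^2)\partial_t$ at $t=R$. At the point $\lambda k$ of the light cone, with $k=(1,\vec n)$, it equals $2\lambda(R-\lambda)k$. Conservation of $T_{\mu\nu}\zeta^\nu$ equates the two fluxes,
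\begin{eqnarray}
&&\int_{r<R}d^{d-1}x\,(R^2-r^2)\,\ve(R,\vec x)\nonumber\\
&&\qquad=2\int d\Omega_{\vec n}\int_0^Rd\lambda\,\lambda^{d-1}(R-\lambda)\langle T_{kk}(\lambda k)\rangle\,.\quad\label{flux}
\end{eqnarray}
Up to normalization these are the spatial and null forms of the modular energy of a ball \cite{chm,ctt}. Multiply by $R^{-d-1}$ and integrate over $R>0$, using
\begin{equation}
\lambda^{d-1}\int_\lambda^\infty dR\,\frac{R-\lambda}{R^{d+1}}=\frac1{d(d-1)}\,.
\end{equation}
The integrals can be exchanged because $\langle T_{kk}\rangle$ is absolutely integrable in $\lambda$ and $\vec n$. Adding the same identity for the past cone,
\begin{eqnarray}
{\cal W}&\equiv&\int_{r<|t|}dt\,d^{d-1}x\,\frac{t^2-r^2}{|t|^{d+1}}\,\ve(t,\vec x)\nonumber\\
&=&\frac{2}{d(d-1)}\int d\Omega_{\vec n}\int_{-\infty}^\infty d\lambda\,\langle T_{kk}(\lambda k)\rangle\ge0\,.\quad\label{cone}
\end{eqnarray}
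The vertex can be placed at any point. Like $M\ge0$, this inequality contains only the energy density, with a nonnegative weight. However, distant energy is now suppressed by a power $d-1$ of the distance, instead of being enhanced by its square.

For example, suppose that inside the double cone $r<|t|$ we have $\ve\le-\ve_0<0$ for $|t|<\ell$, and $\ve\le0$ for $|t|<D$, with $D\ge\ell$. Let $E_\ell$ be $\ve_0$ times the volume of a ball of radius $\ell$, and let $E_+^*=\sup_tE_+(t)$. The times $|t|<\ell$ contribute at most $-4E_\ell\,\ell^{2-d}/(d+1)$ to ${\cal W}$. The times $|t|>D$ contribute at most $2E_+^*D^{2-d}/(d-2)$. Therefore
\begin{equation}
E_\ell\le\frac{d+1}{2(d-2)}\left(\frac{\ell}{D}\right)^{d-2}E_+^*\,.\label{dist}
\end{equation}
The corresponding fixed time estimate is $E_-\lesssim E\,r_+^2/|\vec x_+-\vec x_-|^2$ \cite{bc}. In (\ref{dist}) the size of the negative region takes the place of $r_+$, and the bound remains effective when the positive energy surrounds the negative energy.

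Free entropy strengthens (\ref{cone}) too. Let $A$ be the half space $\vec n\cdot\vec x>b$ at $t=0$. Obtain $B$ by moving each point $\vec y$ of its boundary by $w(\vec y)k$, where $w\ge0$ is smooth and compactly supported in space. The full modular Hamiltonians of $A$ and $B$ differ by $2\pi\int d^{d-2}y\,w\int d\lambda\,T_{kk}$ \cite{flpw,ctt}. The expectation value of this difference is at least $2S_f(A,B)$ \cite{bc}. Integrating over $b$ and $\vec n$ gives
\begin{equation}
\int d^{d-1}y\,w\,{\cal W}(\vec y)\ge\frac{2}{\pi d(d-1)}\int d\Omega_{\vec n}\,db\,S_f(A,B)\,,
\end{equation}
where ${\cal W}(\vec y)$ has its vertex at $(0,\vec y)$.

{\sl The optimal rate of decay.---} After a smooth average over the vertex, the weight in (\ref{cone}) is continuous and $O(|x|^{1-d})$, where $|x|^2=t^2+r^2$. No CFT admits a faster decay:

{\sl If $f(x)\ge0$ is continuous, $f=o(|x|^{1-d})$ at infinity, and $\int d^dx\,f\ve\ge0$ for all regular vectors, then $f=0$.}

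The integrals converge absolutely by (\ref{decay}). As in \cite{egj}, apply positivity to $|0\rangle+z|\chi\rangle$ for small complex $z$. This gives $\int d^dx\,f(x)\langle0|T^{00}(x)|\chi\rangle=0$ for all regular $\chi$. Take $|\chi\rangle=e^{-H}T^{00}(y)|0\rangle$ with arbitrary $y$. The matrix element is a function of $x-y$ whose Fourier transform is a nonzero constant times
\begin{equation}
e^{-\omega}\,q^4\,(\omega^2-q^2)^{d/2-2}\,\theta(\omega-q)\,.
\end{equation}
This form is fixed by conservation, tracelessness and scaling.

We may integrate over $y$ against any Schwartz function, since by (\ref{decay}) the integral of the modulus over $x$ grows at most polynomially with $y$. It follows that $(\vec\nabla^2)^2(f*\varphi)=0$ whenever $\hat\varphi$ is smooth and compactly supported in $\omega>q$. By complex conjugation the same holds for support in $|\omega|>q$. At each time $f*\varphi$ is then a biharmonic function that vanishes at infinity, so it is zero. Thus $\int f\varphi=0$ for all such $\varphi$.

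Choose functions $\alpha(t)\ge0$, $\nu(\vec x)\ge0$ and $m(t)$ with smooth, compactly supported Fourier transforms. We require $\alpha(0)=\nu(0)=1$, $\hat\nu$ supported in $q<1$, and $\hat m=1$ on $[-2,2]$. For $L\ge1$ put $m_L(t)=m(t/L)/L$ and
\begin{equation}
\varphi(x)=(\alpha-\alpha*m_L)(t)\;\nu(\vec x/L)\,.
\end{equation}
Its Fourier transform is supported in $|\omega|\ge2/L$, $q\le1/L$, so $\int f\varphi=0$. The term containing $m_L$ is bounded by $CL^{-1}(1+|x|/L)^{-2}$. Hence
\begin{equation}
\int d^dx\,f\,\alpha(t)\,\nu(\vec x/L)\le\frac CL\int d^dx\,\frac{f(x)}{(1+|x|/L)^2}\,.
\end{equation}
The right hand side tends to zero as $L\to\infty$, because $f=o(|x|^{1-d})$. Fatou's lemma gives $\int d^dx\,f\alpha=0$. The analytic function $\alpha$ has only isolated zeros, so $f=0$.

To conclude, the interactions enter the fixed time construction only through the constant in (\ref{three}). This is why all CFTs of a given dimension $d\ge4$ share the same set of energy profiles, while the entropy that a profile can carry depends on the theory through $Z(\beta)$.

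\end{document}
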